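\documentclass[12pt,notitlepage]{amsart}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\newcommand{\sumstar}{\sideset{}{^*}\sum}
\newcommand{\leg}[2]{\left(\frac{#1}{#2}\right)}
\newcommand{\thalf}{\tfrac12}
\newcommand{\cD}{\mathcal D}
\newcommand{\cU}{\mathcal U}
\newcommand{\cL}{\mathcal L}
\newcommand{\cP}{\mathcal P}
\newcommand{\bA}{\mathbf A}
\newcommand{\bB}{\mathbf B}
\DeclareMathOperator{\sym}{sym}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\begin{document}
\title{A third moment of quadratic twists of modular $L$-functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Given three holomorphic or Maass newforms with trivial nebentypus and root number $+1$, we evaluate a mean value of $\prod_i L(1/2,f_i\otimes\chi_i)$ over triples of quadratic characters with $\chi_1\chi_2\chi_3=1$. It follows that the three central values are simultaneously nonzero for $\gg\Delta^{1/2}(\log\Delta)^{-O(1)}$ biquadratic fields of discriminant at most $\Delta$.
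\end{abstract}
\maketitle

\section{Introduction}
Moments of quadratic twists are known with a power saving only up to degree three. The model case is the third moment of quadratic Dirichlet $L$-functions \cite{Sound,DGH,Young,DW}. In degree four, Li \cite{Li} and Shen and Stucky \cite{SS} obtained asymptotic formulas whose main terms contain powers of $\log X$. For the product of the central values of two distinct cusp forms the expected main term has no logarithm, and the known error term is as large as the main term \cite{Mixed}. In this paper we evaluate a moment that lies on the same boundary and has no logarithm in its main term. The principal consequence is the following.

\begin{theorem}\label{thm:nonvanishing}
Let $f_1,f_2,f_3$ be holomorphic or Maass newforms with trivial nebentypus and root number $+1$, and let $N$ be a common multiple of their levels. There is an absolute constant $\kappa_0$ such that, for large $\Delta$, there are
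\[
\gg\Delta^{1/2}(\log\Delta)^{-\kappa_0}
\]
real biquadratic fields $K$ of discriminant at most $\Delta$ with these properties: every prime dividing $N$ splits completely in $K$, and the three quadratic characters of $K$ can be ordered so that
\[
L(\thalf,f_1\otimes\chi_1)\,L(\thalf,f_2\otimes\chi_2)\,L(\thalf,f_3\otimes\chi_3)\neq0.
\]
\end{theorem}

There are $\asymp\Delta^{1/2}(\log\Delta)^2$ biquadratic fields in all \cite{Baily}, so the count is sharp up to a power of $\log\Delta$. The theorem also applies to the forms $f_i\otimes\eta_i$, whenever $\eta_1,\eta_2,\eta_3$ are real characters with product $1$ that make all three root numbers $+1$. Thus root numbers are the only obstruction, and one may prescribe any finite set of local conditions compatible with them. Taking $f_1=f_2=f_3=f$, we see that if $L(1/2,f)\neq0$, then the base change of $f$ to $K$ has nonzero central value for this many $K$.

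The analogue for quadratic fields is classical; see \cite{BFH,FH}. For elliptic curves, the existence of fields as in Theorem \ref{thm:nonvanishing} follows from the recent work on Goldfeld's conjecture \cite{Smith,OA,BT}. That work rests on Selmer groups and does not apply to Maass forms. Munshi \cite{Munshi} showed that two holomorphic forms with one common non-vanishing twist have infinitely many. For general $f_1,f_2,f_3$ we know of no result in the literature that produces even one such field.

To state the moment, put $Q=8N$. Let $\cU$ be the set of positive integers congruent modulo $Q$ to the square of a unit, and let $\cD$ be the set of squarefree elements of $\cU$. For large $X$ write
\[
\cL=\log X,\qquad A=X,\qquad B=\exp(\cL^{1/2}),\qquad C=\cL^{\kappa},\qquad J=\frac{\log\cL}{\sqrt{\log\log\cL}},
\]
where $\kappa$ is a sufficiently large absolute constant. Call $n\in\cD$ \emph{regular} if it has at most $C^{1/100}$ divisors, and at most $J$ prime factors $p\le2C$. Only a proportion $O(C^{-500})$ of the integers that concern us fail to be regular.

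\begin{theorem}\label{thm:moment}
Let $f_1,f_2,f_3$ be as in Theorem \ref{thm:nonvanishing}, and let $F$ be a smooth function supported on $[1,2]$. There is a $\delta>0$ such that
\begin{multline}\label{eq:moment}
\sum_{a,b,c}L(\thalf,f_1\otimes\chi_{bc})L(\thalf,f_2\otimes\chi_{ac})L(\thalf,f_3\otimes\chi_{ab})
F\Big(\frac aA\Big)F\Big(\frac bB\Big)F\Big(\frac cC\Big)\\
=ABC\big(\mathfrak c\,\widetilde F(1)^3+O(\cL^{-\delta})\big).
\end{multline}
Here the sum is over pairwise coprime regular integers, $\widetilde F(1)=\int F$, and $\mathfrak c>0$ is given by \eqref{eq:constant}.
\end{theorem}

The family in \eqref{eq:moment} has size $X^{1+o(1)}$ and the product has conductor $X^{4+o(1)}$. These are the proportions of the fourth moment of quadratic Dirichlet $L$-functions. Chinta \cite{Chinta} evaluated a mean value of biquadratic zeta functions, in which the three factors have degree one.

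The idea of the proof is to read \eqref{eq:moment} as the trace of a product of three matrices, just as one counts triangles in a quasirandom graph \cite{CGW}. We approximate the matrix $L(1/2,f\otimes\chi_{ab})$ by a short Dirichlet polynomial in operator norm. Since $\chi_{ab}=\chi_a\chi_b$, the terms $k\asymp H$ of the approximate functional equation lead to
\begin{equation}\label{eq:sketch}
H^{-1/2}\sum_{k\asymp H}|\lambda_f(k)|\,\Big|\sum_a\alpha_a\chi_a(k)\Big|\,\Big|\sum_b\beta_b\chi_b(k)\Big|.
\end{equation}
The quadratic large sieve disposes of this unless $H$ is very small or close to $AB$. For $H\asymp AB$ it gives a bound of exactly the size of the main term.

In that transition range, however, both character sums in \eqref{eq:sketch} are much shorter than $H$. This leaves room to put a divisor weight into the large sieve, and so to use the fact that $|\lambda_f(k)|$ is small on average. We save a small power of $\log B$. The saving survives because $c$ is tiny: apart from terms of very small operator norm, the other two matrices have mean square $\cL^{o(1)}$.

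The smallness of $|\lambda_f|$ is due to Elliott, Moreno and Shahidi \cite{EMS}, and it has settled other borderline problems, as in \cite{GKR,Hol}. A saving of this size would be lost in the factor $X^{\varepsilon}$ of Heath-Brown's large sieve \cite{HB}. We therefore depend on the recent preprint of Jiang, Lau and Tang \cite{JLT}, which removes that factor.

We fall short of the basic problems in degree four. The argument needs the short averages over $b$ and $c$, so it gives neither the mixed moment of two fixed forms nor a power saving in the fourth moment. We also cannot bound the contribution of the irregular integers. Since the central values are non-negative \cite{Guo}, for $F\ge0$ the right side of \eqref{eq:moment} is a lower bound for the sum that includes them.

\section{Tools}
Throughout, $f$ is one of the $f_i$, with normalized Hecke eigenvalues $\lambda(n)$. Implied constants may depend on the forms, $N$, $F$ and $\varepsilon$. A star restricts a sum to squarefree integers, and $k\sim H$ means $H\le k<2H$. We write $\tau(n)$ and $\omega(n)$ for the numbers of divisors and of prime factors of $n$. For $d\in\cU$ we set $\chi_d(n)=\leg dn=\leg nd$. Then $\chi_d(p)=1$ for $p\mid Q$, and $\chi_d$ is even and primitive when $d\in\cD$.

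\subsection{Hecke eigenvalues}
We use the bound $|\lambda(n)|\le\tau(n)n^{7/64}$ and the automorphy of $\sym^2f$ and $\sym^4f$ \cite{GJ,Kim}. The function $L(s,\sym^2f)$ is entire and is positive at $s=1$. Rankin--Selberg theory gives
\begin{equation}\label{eq:RS}
\sum_{k\le x}\lambda(k)^2\ll x,\qquad\sumstar_{k\le x}\lambda(k)^4\ll x\log^4(2x).
\end{equation}
With $\Lambda=\log\frac1{\sigma-1}$, it also gives, as $\sigma\to1^+$,
\begin{equation}\label{eq:primes}
\sum_p\frac{\lambda(p)^2}{p^\sigma}=\Lambda+O(1),\qquad
\sum_p\frac{\lambda(p)^4}{p^\sigma}\ge2\Lambda+O(1),\qquad
\sum_p\frac{\lambda(p)^8}{p^\sigma}\ll\Lambda.
\end{equation}

\begin{lemma}\label{lemma:largeprimes}
For large $y$, the sum of $1/p$ over the primes $p\le y$ with $\lambda(p)^2\ge3/2$ is $\gg\log\log y$.
\end{lemma}
\begin{proof}
If $\lambda(p)^2<3/2$ then $\lambda(p)^4\le\frac32\lambda(p)^2$. So the primes with $\lambda(p)^2\ge3/2$ contribute at least $\Lambda/2+O(1)$ to the second sum in \eqref{eq:primes}. By Cauchy's inequality and the third sum, these primes satisfy $\sum p^{-\sigma}\gg\Lambda$. Now take $\sigma=1+1/\log y$, and note that $\sum_{p>y}p^{-\sigma}\ll1$.
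\end{proof}

\subsection{The quadratic large sieve}
\begin{lemma}[{\cite[Theorem 1.1]{JLT}}]\label{lemma:LS}
For $H,D\ge1$ and any complex numbers $\alpha_d$,
\[
\sumstar_{k\sim H}\Big|\sumstar_{\substack{d\sim D\\ d\text{ odd}}}\alpha_d\leg kd\Big|^2\le25(H+D)\sum_d|\alpha_d|^2.
\]
\end{lemma}
A \emph{block of length $H$} is a function on $\cU$ of the form
\[
\Gamma(d)=H^{-1/2}\sumstar_{k\sim H}\gamma_k\chi_d(k),\qquad|\gamma_k|\le|\lambda(k)|.
\]
By \eqref{eq:RS} and the dual form of Lemma \ref{lemma:LS}, every block satisfies
\begin{equation}\label{eq:blockmean}
\sum_{d\in\cD,\ d\sim D}|\Gamma(d)|^2\ll D+H.
\end{equation}

\subsection{Approximate functional equation}
Let $N_f$ be the level of $f$ and $L_\infty(s,f)$ its gamma factor. Put
\[
V(y)=\frac1{2\pi i}\int_{(1)}\mathfrak g(s)y^{-s}\frac{ds}s,\qquad
\mathfrak g(s)=N_f^{s/2}\exp(s^2)\frac{L_\infty(\thalf+s,f)}{L_\infty(\thalf,f)}.
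\]
The function $\mathfrak g$ is holomorphic for $\mathrm{Re}(s)>-1/4$ and decays rapidly on vertical lines. For $d\in\cU$ and $x>0$ define
\[
P(d;x)=2\sum_{n\ge1}\frac{\lambda(n)\chi_d(n)}{\sqrt n}V\Big(\frac nx\Big),\qquad P(d)=P(d;d).
\]
For $d\in\cD$ the twist $f\otimes\chi_d$ has conductor $N_fd^2$, root number $+1$, and the same gamma factor as $f$. The usual contour shift then gives, for every $t>0$,
\begin{equation}\label{eq:AFE}
P(d;dt)+P(d;d/t)=2L(\thalf,f\otimes\chi_d).
\end{equation}
In particular $P(d)=L(1/2,f\otimes\chi_d)$ for $d\in\cD$.

Each $n$ is uniquely $km$ with $k$ squarefree, $m$ squarefull and $(k,m)=1$. For $H=1,2,4,\dots$, let $P_H(d;x)$ be the part of $P(d;x)$ with $k\sim H$. Put $\varpi(u)=u$ for $u<1$, and $\varpi(u)=\log^3(3u)$ for $u\ge1$.

\begin{lemma}\label{lemma:blocks}
Let $x_0>0$. Then $P_H(d;x)$ is the integral of functions
\[
(x/x_0)^s\chi_d(m)\Gamma(d),
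\]
where $\mathrm{Re}(s)>0$, $m\ge1$ and $\Gamma$ is a block of length $H$, against a complex measure of total variation $O(\varpi(x_0/H))$. The measure and the blocks do not depend on $d$ or $x$.
\end{lemma}
\begin{proof}
For $0<\sigma\le1$ we have
\begin{equation}\label{eq:PH}
P_H(d;x)=\frac1{\pi i}\int_{(\sigma)}\mathfrak g(s)x^s\sum_{m\text{ squarefull}}\frac{\lambda(m)\chi_d(m)}{m^{1/2+s}}
\sumstar_{\substack{k\sim H\\(k,m)=1}}\frac{\lambda(k)\chi_d(k)}{k^{1/2+s}}\,\frac{ds}s.
\end{equation}
The sum over $k$ is $H^{-s}$ times a block. Since $|\lambda(p^2)|\le1+\lambda(p)^2$, \eqref{eq:primes} gives $\sum_m|\lambda(m)|m^{-1/2-\sigma}\ll\sigma^{-2}$. The total variation is therefore $\ll(x_0/H)^\sigma\sigma^{-3}$. Take $\sigma=1$ if $H>x_0$, and $\sigma=1/\log(3x_0/H)$ otherwise.
\end{proof}

\begin{lemma}\label{lemma:meansquare}
For $D\ge1$, $0<x\le D$ and $(g,Q)=1$,
\[
\sum_{d\in\cD,\ d\sim D}\big(|P(dg^2)|^2+|P(dg^2;x)|^2\big)\ll\tau(g)^4D\log^8(3D).
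\]
\end{lemma}
\begin{proof}
Let $t\ge1$. By Lemma \ref{lemma:blocks} with $x_0=2D$, and by \eqref{eq:blockmean}, the $\ell^2$ norms of $P(d;d/t)$ and $P(d;x)$ over these $d$ are
\[
\ll\sum_H\varpi(2D/H)(D+H)^{1/2}\ll D^{1/2}\log^4(3D).
\]
By \eqref{eq:AFE} the same holds for $P(d;dt)$. Removing the Euler factors at the primes dividing $g$ gives $P(dg^2;y)=\sum_{j\mid g^2}\rho(j)\chi_d(j)P(d;y/j)$, where $\sum_j|\rho(j)|\le4^{\omega(g)}$. Apply this with $y=dg^2$ and with $y=x$.
\end{proof}

\subsection{Poisson summation}
Let $\Phi$ be a Schwartz function with Fourier transform $\widehat\Phi$, and let $(q,Q)=1$. Poisson summation modulo $qQ$ gives
\begin{equation}\label{eq:Poisson}
\sum_{v\equiv v_0\ (\mathrm{mod}\ Q)}\leg vq\Phi(v)=\frac1{qQ}\sum_{h\in\mathbb Z}\upsilon_h(q)G_h(q)\widehat\Phi\Big(\frac h{qQ}\Big).
\end{equation}
Here $G_h$ is the normalized Gauss sum of Soundararajan \cite{Sound}. The factor $\upsilon_h(q)$ has modulus one, depends only on $h$, $v_0$ and $q$ modulo $Q$, and equals $1$ when $h=0$ and $q$ is a square.

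We need the following facts from \cite{Sound}. The function $G_h$ is multiplicative, and $|G_h(q)|\le q$. We have $G_0(q)=\varphi(q)$ if $q$ is a square, and $G_0(q)=0$ otherwise. For $h\neq0$ we have $G_h(p)=\leg hp\sqrt p$, and $G_h(p^j)=0$ when $j\ge\mathrm{ord}_p(h)+2$.

\subsection{The constant}
Let $\varrho$ be the density of $\cU$. For $p\nmid Q$ and $x\in\{0,\pm1\}$ put
\[
\nu_p(\pm1)=\frac12\Big(1-\frac1p\Big),\qquad\nu_p(0)=\frac1p\Big(1-\frac1p\Big),\qquad
E_{f,p}(x;s)=\sum_{j\ge0}\frac{\lambda(p^j)x^j}{p^{j(1/2+s)}},
\]
with $0^0=1$. Write $E_{f,p}(x)=E_{f,p}(x;0)$. This is a local $L$-factor at the central point, and it is positive. Define
\[
\sigma_p=\sum_{x_1,x_2,x_3}\nu_p(x_1)\nu_p(x_2)\nu_p(x_3)E_{f_1,p}(x_2x_3)E_{f_2,p}(x_1x_3)E_{f_3,p}(x_1x_2),
\]
where at most one $x_i$ is zero. Finally let
\begin{equation}\label{eq:constant}
\begin{gathered}
\Omega_f=2\varrho\,L(1,\sym^2f)\prod_{p\mid Q}\frac{L_p(\thalf,f)}{L_p(1,\sym^2f)},\\
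\mathfrak c=\Omega_{f_1}\Omega_{f_2}\Omega_{f_3}\prod_{p\nmid Q}\frac{\sigma_p}{\prod_iL_p(1,\sym^2f_i)}.
\end{gathered}
\end{equation}
The factors of the last product are positive and equal to $1+O(p^{-11/10})$, so $\mathfrak c>0$. This is the constant predicted by the recipe of \cite{CFKRS}.

\section{Outline of the method}
In this section we reduce both theorems to three lemmas, which are proved afterwards.

\subsection{Regular integers}
At most $2Y(\sum_{p\le z}1/p)^j/j!$ integers $n\le2Y$ have $j$ or more prime factors $p\le z$. Let $Y\le X$. A squarefree $n\le2Y$ with $\tau(n)>C^{1/100}$ has $\omega(n)>\frac\kappa{100}\log\cL$. The number of such $n$ is therefore
\[
\ll Y(200e/\kappa)^{(\log C)/100}\ll YC^{-500}
\]
when $\kappa$ is large. The number with more than $J$ prime factors $p\le2C$ is at most $Y\exp(-(1+o(1))J\log J)$, which saves every power of $\cL$. Hence
\begin{equation}\label{eq:irregular}
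\#\{n\in\cD:\ n\le2Y,\ n\text{ not regular}\}\ll YC^{-500}.
\end{equation}
In particular, every $c\in\cD$ with $c\le2C$ is regular. We also note that $2^J=\cL^{o(1)}$.

\subsection{Three matrices}
Let $T(u,v)$ be a matrix with rows indexed by integers in $[Y_1,2Y_1]$ and columns indexed by integers in $[Y_2,2Y_2]$. We use the normalized norms
\[
\|T\|_2^2=\frac1{Y_1Y_2}\sum_{u,v}|T(u,v)|^2,\qquad
\|T\|=\frac1{\sqrt{Y_1Y_2}}\sup_{\alpha,\beta}\Big|\sum_{u,v}\alpha_u\beta_vT(u,v)\Big|,
\]
where $\sum|\alpha_u|^2=\sum|\beta_v|^2=1$. Then $\|T\|\le\|T\|_2$. Neither norm increases when rows or columns are multiplied by numbers of modulus at most one.

For $i=1,2,3$, let $(Y_1,Y_2)$ be $(B,C)$, $(A,C)$, $(A,B)$ respectively. For regular $u,v$, and with $P$ formed from $f_i$, define
\[
M_i(u,v)=1_{(u,v)=1}L(\thalf,f_i\otimes\chi_{uv}),\qquad S_i(u,v)=1_{(u,v)=1}P(uv;C^{200}).
\]
A given product $uv$ comes from at most $\tau(uv)\le C^{1/50}$ pairs. So Lemma \ref{lemma:meansquare} gives
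\begin{equation}\label{eq:crude}
\|M_i\|_2+\|S_i\|_2\ll C^{1/100}\cL^4\ll C^{1/50}.
\end{equation}
For three matrices of these shapes, set
\[
\langle T_1,T_2,T_3\rangle=\frac1{ABC}\sum_{a,b,c}T_1(b,c)T_2(a,c)T_3(a,b)F\Big(\frac aA\Big)F\Big(\frac bB\Big)F\Big(\frac cC\Big).
\]
Fixing one variable, and then applying Cauchy's inequality in that variable, we get
\begin{equation}\label{eq:trace}
\langle T_1,T_2,T_3\rangle\ll\|T_i\|\,\|T_j\|_2\,\|T_k\|_2\qquad\text{whenever }\{i,j,k\}=\{1,2,3\}.
\end{equation}

\subsection{Dissection}
\begin{lemma}\label{lemma:thin}
For $i=1,2$ we can write $M_i=M_i'+M_i''$, with $\|M_i'\|_2\ll\cL^\varepsilon$ and $\|M_i''\|\ll C^{-1/5}$.
\end{lemma}

\begin{lemma}\label{lemma:wide}
For some $\delta\in(0,1)$ we have $\|M_3-S_3\|\ll\cL^{-2\delta}$.
\end{lemma}

Call a set of regular integers in $[Y,2Y]$ \emph{large} if it omits only $O(YC^{-500})$ elements of $\cD\cap[Y,2Y]$. By \eqref{eq:irregular}, the set of all regular integers in $[Y,2Y]$ is large for $Y\le X$.

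\begin{lemma}\label{lemma:mainterm}
If $a$ and $b$ run over large sets, then $\langle M_1,M_2,S_3\rangle=\mathfrak c\,\widetilde F(1)^3+O(C^{-1/4})$.
\end{lemma}

\subsection{How the lemmas combine}
Theorem \ref{thm:moment} is a special case of the following.

\begin{proposition}\label{prop:robust}
If $a$ and $b$ run over large sets, then $\langle M_1,M_2,M_3\rangle=\mathfrak c\,\widetilde F(1)^3+O(\cL^{-\delta})$.
\end{proposition}
\begin{proof}
With $T=M_3-S_3$ we have
\[
\langle M_1,M_2,T\rangle=\langle M_1'',M_2,T\rangle+\langle M_1',M_2'',T\rangle+\langle M_1',M_2',T\rangle.
\]
Apply \eqref{eq:trace}, with the operator norm on $M_1''$, $M_2''$ and $T$ respectively. By \eqref{eq:crude} and Lemmas \ref{lemma:thin} and \ref{lemma:wide}, the total is $\ll C^{-1/10}+\cL^{-2\delta+2\varepsilon}$. Lemma \ref{lemma:mainterm} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:nonvanishing}]
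Choose $X$ with $(8ABC)^2=\Delta$, and fix a nonzero $F\ge0$. Discard each $a$ for which $|M_2(a,c)|>C^{300}$ for some $c$, and each $b$ for which $|M_1(b,c)|>C^{300}$ for some $c$. By \eqref{eq:crude}, the remaining sets are large.

Let $\mathcal N$ count the remaining triples for which $M_1(b,c)M_2(a,c)M_3(a,b)\neq0$. By Proposition \ref{prop:robust} and Cauchy's inequality,
\[
ABC\ll C^{600}\,\mathcal N^{1/2}(ABC)^{1/2}\|M_3\|_2.
\]
Hence $\mathcal N\gg ABC\cdot C^{-1201}$. Each such triple gives the field $K=\mathbb Q(\sqrt{ab},\sqrt{ac})$. It has discriminant $(abc)^2\le\Delta$ and characters $\chi_{bc},\chi_{ac},\chi_{ab}$, and the primes dividing $N$ split completely in it. Since $a>b>c$, the field determines the triple. The theorem follows with $\kappa_0=1201\kappa$.
\end{proof}

\section{Bilinear forms in a block}
Let $(Y_1,Y_2)$ be one of the three pairs above, and put $D=Y_1Y_2$. In each case $Y_1\ge Y_2^2$ and $Y_2\ge C$. We view a block $\Gamma$ of length $H$ as the matrix $\Gamma(uv)$, indexed by all regular $u\in[Y_1,2Y_1]$ and $v\in[Y_2,2Y_2]$, coprime or not. For unit vectors $\alpha,\beta$ put
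\[
\bA(k)=\sum_u\alpha_u\chi_u(k),\qquad\bB(k)=\sum_v\beta_v\chi_v(k),\qquad
\Sigma=\sumstar_{k\sim H}|\lambda(k)\bA(k)\bB(k)|.
\]
Then $\|\Gamma\|\le(HD)^{-1/2}\sup_{\alpha,\beta}\Sigma$.

\subsection{The middle range}
\begin{lemma}\label{lemma:middle}
If $C<H\le D/C$, then $\|\Gamma\|\ll C^{-1/4}$.
\end{lemma}
\begin{proof}
Suppose first that $H\le Y_2^2$. The bound $\lambda(k)\ll k^{1/8}$ and Lemma \ref{lemma:LS} give $\Sigma\ll H^{1/8}Y_1^{1/2}(H+Y_2)^{1/2}$. Thus
\[
\|\Gamma\|\ll H^{1/8}\big(Y_2^{-1/2}+H^{-1/2}\big)\ll C^{-1/4}.
\]

Now suppose that $H>Y_2^2$. Expand $\bB(k)^2$ and sort the pairs $v,v'$ by $g=(v,v')$. The pairs with a given $g$ contribute $1_{(k,g)=1}\sum_d\xi_d\leg kd$, where $d=vv'/g^2\asymp Y_2^2/g^2$ is odd and squarefree. By regularity and Cauchy's inequality,
\[
\sum_d|\xi_d|^2\le C^{1/50}\Big(\sum_{v:\ g\mid v}|\beta_v|^2\Big)^2.
\]
Lemma \ref{lemma:LS} and the triangle inequality now give
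\[
\Big(\sumstar_{k\sim H}|\bB(k)|^4\Big)^{1/2}\ll H^{1/2}C^{1/100}\sum_v\tau(v)|\beta_v|^2\le H^{1/2}C^{1/50}.
\]
By H\"older's inequality, \eqref{eq:RS} and Lemma \ref{lemma:LS}, we get $\Sigma\ll\cL\,C^{1/100}H^{1/2}(H+Y_1)^{1/2}$. Since $H+Y_1\le2D/C$, it follows that $\|\Gamma\|\ll\cL\,C^{1/100-1/2}\ll C^{-1/4}$.
\end{proof}

\subsection{The transition range}
The next lemma is the source of the saving in Theorem \ref{thm:moment}.

\begin{lemma}\label{lemma:transition}
Let $(Y_1,Y_2)=(A,B)$. There is a $\delta_0>0$ such that $\|\Gamma\|\ll(H/D)^{1/2}\cL^{-\delta_0}$ for all $H>D/C$.
\end{lemma}
\begin{proof}
Let $y=\exp(\cL^{1/4})$, and let $\cP$ be the set of primes $p\le y$ with $p\nmid Q$ and $\lambda(p)^2\ge3/2$. By Lemma \ref{lemma:largeprimes},
\[
\Pi:=\sum_{p\in\cP}\frac1p\asymp\log\cL.
\]
Let $\omega_\cP(k)$ count the prime factors of $k$ in $\cP$. Put $I=\lfloor\cL^{1/8}\rfloor$ and $W(k)=(5/4)^{\min(\omega_\cP(k),I)}$. By Cauchy's inequality,
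\begin{equation}\label{eq:weighted}
\Sigma^2\le\Big(\sumstar_{k\sim H}W(k)|\bA(k)|^2\Big)\Big(\sumstar_{k\sim H}\frac{\lambda(k)^2}{W(k)}|\bB(k)|^2\Big).
\end{equation}

For the first factor, the binomial theorem gives $W(k)\le\sum_{r\mid k}4^{-\omega(r)}$, where $r$ runs over products of at most $I$ distinct primes of $\cP$. Each such $r$ satisfies $r\le y^I\le B/C\le H/A$. Write $k=rk'$, absorb $\chi_u(r)$ into $\alpha_u$, and apply Lemma \ref{lemma:LS} to the sum over $k'\sim H/r$. This gives
\begin{equation}\label{eq:Aside}
\sumstar_{k\sim H}W(k)|\bA(k)|^2\ll\sum_r4^{-\omega(r)}\frac Hr\le H\exp(\Pi/4).
\end{equation}

For the second factor, we claim that for $z\in\{4/5,1\}$,
\begin{equation}\label{eq:Bside}
\sumstar_{k\sim H}\lambda(k)^2z^{\omega_\cP(k)}|\bB(k)|^2\ll H\exp\big(-\tfrac32(1-z)\Pi\big).
\end{equation}
Majorize the condition $k\sim H$ by a fixed smooth, compactly supported function of $k/H$, and open the square. The pair $v,v'$ leads to the Dirichlet series
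\[
Z(s)=\prod_p\Big(1+\frac{\lambda(p)^2z^{\omega_\cP(p)}\chi_{vv'}(p)}{p^s}\Big).
\]
When $v=v'$ the terms are non-negative, and we replace $\chi_{vv'}$ by $1$.

Let $\chi$ be the primitive character that induces $\chi_{vv'}$. Then $Z(s)=L(s,f\times(f\otimes\chi))Z_1(s)$, where $Z_1$ is holomorphic and $\ll B^{O(1)}$ for $\mathrm{Re}(s)\ge1-1/\log y$. Indeed, in this region the Euler factors of $Z_1$ are $O(1)$ at $p\mid Qvv'$, are $1+O(\lambda(p)^2/p)$ at the other primes of $\cP$, and are $1+O(p^{-3/2})$ elsewhere.

We apply Mellin inversion and move the contour to $\mathrm{Re}(s)=1-1/\log y$. By the convexity bound, and since $H\ge X$, the new integral is
\[
\ll H^{1-1/\log y}B^{O(1)}\ll H\exp(-\thalf\cL^{3/4}).
\]
This remains negligible after summing over $v$ and $v'$. If $v\neq v'$, then $\chi$ is nontrivial with conductor prime to $N$. So $f\otimes\chi\neq f$, and we cross no pole. If $v=v'$, we cross a simple pole at $s=1$, whose residue is
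\[
\ll H\prod_{p\in\cP}\frac{1+z\lambda(p)^2/p}{1+\lambda(p)^2/p}\ll H\exp\big(-\tfrac32(1-z)\Pi\big).
\]
As $\sum|\beta_v|^2=1$, this proves \eqref{eq:Bside}.

Since $1/W(k)\le(4/5)^{\omega_\cP(k)}+(4/5)^I$, the second factor in \eqref{eq:weighted} is $\ll H\exp(-3\Pi/10)$. Together with \eqref{eq:Aside}, this gives $\Sigma\ll H\exp(-\Pi/40)$, and the lemma follows.
\end{proof}

\section{Proof of Lemmas \ref{lemma:thin} and \ref{lemma:wide}}
We drop the index $i$, keep $D=Y_1Y_2$, and write $x=C^{200}$. Put
\[
T(u,v)=P(uv)-P(uv;x)=\sum_HT_H(u,v),\qquad T_H(u,v)=P_H(uv;uv)-P_H(uv;x).
\]
Then $M-S=1_{(u,v)=1}T$. We apply Lemma \ref{lemma:blocks} to $T_H$ with $x_0=4D$. The factor multiplying each block is a function of $u$ times a function of $v$, both of modulus at most one. So each of our bounds for blocks passes to $T_H$, at the cost of a factor $O(\varpi(4D/H))$.

\subsection{The coprimality condition}
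Let $\iota(u,v)$ be $1$ if no prime $p\le2C$ divides $(u,v)$, and $0$ otherwise. Thus $\iota(u,v)=\sum\mu(g)$, over the common divisors $g$ of $u$ and $v$ composed of such primes. A regular integer has at most $2^J$ divisors of this kind. Applying Cauchy's inequality to the sum over $g$, we see that the entrywise product of $\iota$ with any matrix $U$ satisfies
\begin{equation}\label{eq:Schur}
\|\iota U\|\le2^J\|U\|.
\end{equation}

If $Y_2=C$, then $M-S=\iota T$ exactly. If $Y_2=B$, the difference $M-S-\iota T$ is supported on pairs with $g=(u,v)>2C$. For these, $uv=dg^2$ with $d\in\cD$ and $d\asymp D/g^2\ge A/(4B)\ge x$. Lemma \ref{lemma:meansquare} therefore gives
\begin{equation}\label{eq:gcd}
\|M-S-\iota T\|_2^2\ll C^{1/50}\cL^8\sum_{g>2C}\frac{\tau(g)^4}{g^2}\ll C^{-1/2}.
\end{equation}

\subsection{The terms with $H\le D/C$}
First let $H\le C$, and put $d=uv$, so that $d\ge x$. For fixed $k$, the sum over $m$ in \eqref{eq:PH} is
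\[
\prod_{p\nmid k}\Big(1+\sum_{j\ge2}\frac{\lambda(p^j)\chi_d(p)^j}{p^{j(1/2+s)}}\Big).
\]
For $\mathrm{Re}(s)\ge-1/100$ and $p\nmid kdQ$, the factor at $p$ is $L_p(1+2s,\sym^2f)(1+O(p^{-11/10}))$. In this region the product is therefore $L(1+2s,\sym^2f)$ times a holomorphic function of size $O(\tau(kd))$.

The integrand for $T_H$ contains the factor $(d^s-x^s)/s$, which has no pole. Moving to $\mathrm{Re}(s)=-1/100$, we get
\[
\sum_{H\le C}T_H(u,v)\ll\tau(d)x^{-1/100}\sum_{k\le2C}\frac{|\lambda(k)|\tau(k)}{k^{49/100}}\ll C^{-1/2}.
\]
For $C<H\le D/C$, Lemma \ref{lemma:middle} gives $\sum_H\|T_H\|\ll\cL^4C^{-1/4}$.

Let $R=\sum_{H>D/C}T_H$. Combining the last two bounds with \eqref{eq:Schur} and \eqref{eq:gcd}, we have in all three cases
\begin{equation}\label{eq:dissection}
\|M-S-\iota R\|\ll C^{-1/5}.
\end{equation}

\subsection{Proof of Lemma \ref{lemma:thin}}
Take $M'=S+\iota R$ and $M''=M-M'$. The bound for $M''$ is \eqref{eq:dissection}.

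Here $v\le2C$, and $uv$ has at most $2J$ prime factors $p\le2C$. So a given product $uv$ comes from at most $4^J$ pairs. On the support of $\iota$ this product lies in $\cD$, and \eqref{eq:blockmean} gives $\|\iota\Gamma\|_2\ll2^J(1+H/D)^{1/2}$ for each block of length $H$. We use this for $\iota R$, and also for $S$, where we take $x_0=x$ in Lemma \ref{lemma:blocks}. The result is
\begin{align*}
\|M'\|_2&\ll2^J\sum_H\varpi\Big(\frac xH\Big)\Big(1+\frac HD\Big)^{1/2}
+2^J\sum_{H>D/C}\varpi\Big(\frac{4D}H\Big)\Big(1+\frac HD\Big)^{1/2}\\
&\ll2^J\log^4C\ll\cL^\varepsilon.
\end{align*}
This proves the lemma.

\subsection{Proof of Lemma \ref{lemma:wide}}
By Lemma \ref{lemma:transition} and \eqref{eq:Schur},
\[
\|\iota R\|\ll2^J\cL^{-\delta_0}\sum_H\varpi(4D/H)(H/D)^{1/2}\ll2^J\cL^{-\delta_0}.
\]
In view of \eqref{eq:dissection}, the lemma holds with $\delta=\min(\delta_0,1)/3$.

\section{Proof of Lemma \ref{lemma:mainterm}}
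\subsection{A twisted first moment}
Once $M_3$ is replaced by a short polynomial, the sums over $a$ and $b$ become first moments. These are evaluated by a standard argument; see \cite{Iwaniec,SY,RS}. We include it because we need Maass forms and uniformity in the twist.

Let $r$ be squarefree, and let $\ell\ge1$ with $(r\ell,Q)=1$. For $p\nmid Q$ put
\[
m_p=\begin{cases}
\sum_{x\in\{0,\pm1\}}\nu_p(x)\,x^{\mathrm{ord}_p(\ell)}E_{f,p}\big(\leg rp x\big),&p\nmid r,\\[4pt]
\sum_{x=\pm1}\nu_p(x)\,x^{\mathrm{ord}_p(\ell)},&p\mid r,
\end{cases}
\]
and set
\[
\mathfrak m_f(r,\ell)=\Omega_f\prod_{p\nmid Q}\frac{m_p}{L_p(1,\sym^2f)}.
\]
The product converges absolutely, and $\mathfrak m_f(r,\ell)\ll\tau(r\ell)^{O(1)}$.

\begin{lemma}\label{lemma:first}
There is an $\eta>0$ such that, for $Y\ge1$,
\[
\sum_{u:\ ur\in\cD}\leg u\ell L(\thalf,f\otimes\chi_{ur})F\Big(\frac uY\Big)
=\widetilde F(1)\,\mathfrak m_f(r,\ell)\,Y+O\big(Y^{1-\eta}(r\ell)^{O(1)}\big).
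\]
\end{lemma}
\begin{proof}
We may assume that $r\ell\le Y$, since otherwise the error term dominates. Put $\ell'=\ell r^2$. The sum equals
\[
\sum_{u:\ ur\in\cU}\ \sum_{w^2\mid u}\mu(w)\leg u{\ell'}P(ur)F\Big(\frac uY\Big).
\]
Let $1\le Z\le Y$. In the terms with $w>Z$ we have $ur=dg^2$, with $d\in\cD$ and $w\mid g$. By Lemma \ref{lemma:meansquare} and Cauchy's inequality, these terms contribute $O((Yr)^{1+\varepsilon}/Z)$.

For $w\le Z$, necessarily prime to $Q\ell'$, write $u=w^2v$. In the series for $P(ur)$ write $n=n_0n_1$, where $n_0$ is composed of primes dividing $Q$ and $(n_1,Qw)=1$. Then $\leg u{\ell'}\chi_{ur}(n)=\leg r{n_1}\leg vq$, with $q=n_1\ell'$. For each of the $\varrho Q$ classes $v_0$ with $v_0r\in\cU$, we apply \eqref{eq:Poisson} to
\[
\Phi(v)=F\Big(\frac{w^2v}Y\Big)V\Big(\frac n{w^2vr}\Big).
\]
Integration by parts gives, for any fixed $j,j'\ge0$,
\[
\Big(n_1\frac\partial{\partial n_1}\Big)^j\widehat\Phi\Big(\frac h{qQ}\Big)
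\ll\frac Y{w^2}\Big(1+\frac n{Yr}\Big)^{-j'}\Big(1+\frac{|h|Y}{w^2q}\Big)^{-j'}.
\]

Consider $h\neq0$. Up to a negligible error we may assume $n\le Y^{1+\varepsilon}r$ and $|h|\le Y^{2\varepsilon}Z^2r\ell'$. We may also localize $n_1$ smoothly to dyadic ranges $n_1\asymp N_1$, with $N_1\gg Y^{1-\varepsilon}/(Z^2\ell')$. Expanding $\upsilon_h(q)$ in characters $\psi$ modulo $Q$, we meet the series
\[
\sum_{(n_1,Qw)=1}\lambda(n_1)\psi(n_1)\leg r{n_1}\frac{G_h(n_1\ell')}{n_1^{1/2+s}}.
\]
Its Euler factor at $p\nmid Qwh\ell'$ is $1+\lambda(p)\psi(p)\leg{rh}pp^{-s}$. At any other prime the factor is a polynomial in $p^{-s}$ of degree at most $\mathrm{ord}_p(h)+1$. For $\mathrm{Re}(s)\ge3/4$ the series is therefore the entire $L$-function of a twist of $f$, times a holomorphic function of size $(Z|h|\ell')^{O(1)}$.

We apply Mellin inversion and use the convexity bound on $\mathrm{Re}(s)=3/4$. Including the factor $1/q$ from \eqref{eq:Poisson}, each localized sum is $\ll YN_1^{-1/4}(Z|h|\ell')^{O(1)}$. As $\sum_{n_0}|\lambda(n_0)|n_0^{-1/2}\ll1$, the terms $h\neq0$ contribute $O(Y^{3/4+\varepsilon}(Zr\ell)^{O(1)})$ in all.

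The terms $h=0$ contribute
\[
2\varrho Y\sum_{\substack{w\le Z\\(w,Q\ell')=1}}\frac{\mu(w)}{w^2}\int F(t)
\sum_{\substack{n:\ (n_1,w)=1\\ n_1\ell=\square}}\frac{\lambda(n)}{\sqrt n}\leg r{n_1}\frac{\varphi(q)}qV\Big(\frac n{tYr}\Big)\,dt.
\]
Insert the definition of $V$. For $\mathrm{Re}(s)\ge-1/100$, the resulting series in $n$ is $L(1+2s,\sym^2f)$ times a holomorphic function of size $O(\tau(w)(r\ell)^{O(1)})$. Move to this line, and extend the sum over $w$ to infinity in the residue at $s=0$. The error is $\ll Y(Y^{-1/100}+Z^{-1/2})(r\ell)^{O(1)}$.

The completed residue is an Euler product. Its factor at $p\mid Q$ is $L_p(1/2,f)$. At $p\nmid Qr\ell$ it is
\[
1-\frac1{p^2}+\Big(1-\frac1p\Big)\sum_{j\ge1}\frac{\lambda(p^{2j})}{p^j}=m_p.
\]
At $p\mid r\ell$ it is $(1-1/p)\sum_j\lambda(p^j)\leg rp^jp^{-j/2}$, summed over $j\equiv\mathrm{ord}_p(\ell)\pmod2$, and this is again $m_p$. Taking $Z$ to be a small power of $Y$ proves the lemma.
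\end{proof}

\subsection{Separating $a$ from $b$}
We first extend $a$ and $b$ to all elements of $\cD$ in their ranges. In the extended matrices $M_1$ and $M_2$, a product $uv$ comes from $O(C)$ pairs. So $\|M_1\|_2\|M_2\|_2\ll C\cL^8$ by Lemma \ref{lemma:meansquare}. Also $P(ab;C^{200})\ll C^{100}$ by \eqref{eq:RS}. The new entries of $S_3$ therefore form a matrix with $\|\cdot\|_2\ll C^{100-250}$. By \eqref{eq:trace}, they contribute $O(C^{-1})$.

Next we replace $1_{(a,b)=1}$ by the sum of $\mu(g)$ over $g\mid(a,b)$ with $g\le C^{300}$. This changes $S_3$ by a matrix with
\[
\|\cdot\|_2^2\ll C^{200}\sum_{g>C^{300}}\frac{\tau(g)^2}{g^2}\ll C^{-90},
\]
which again contributes $O(C^{-1})$.

Now open $P(ab;C^{200})$, and write $a=gu$ and $b=gu'$. Only $g$ prime to $cQ$ occur. If $\ell$ is the part of $n$ prime to $Q$, then $\chi_{ab}(n)=1_{(n,g)=1}\leg u\ell\leg{u'}\ell$. The sums over $u$ and $u'$ are those of Lemma \ref{lemma:first}, with $r=cg$. Their error terms contribute $O(B^{-\eta}C^{O(1)})$ in all, which is negligible. With $\lambda$ and $V$ attached to $f_3$, we obtain
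\begin{multline}\label{eq:separated}
\langle M_1,M_2,S_3\rangle=\frac{2\widetilde F(1)^2}C\sum_{c\in\cD}F\Big(\frac cC\Big)
\sum_{\substack{g\le C^{300}\\(g,cQ)=1}}\frac{\mu(g)}{g^2}\\
\times\sum_{(n,g)=1}\frac{\lambda(n)}{\sqrt n}\,\mathfrak m_{f_1}(cg,\ell)\,\mathfrak m_{f_2}(cg,\ell)\,V\Big(\frac n{C^{200}}\Big)+O(C^{-1}).
\end{multline}

\subsection{The Euler product}
Insert the definition of $V$ in \eqref{eq:separated}. Apart from the convergence factors in $\mathfrak m_{f_1}$ and $\mathfrak m_{f_2}$, the Dirichlet series in $n$ has Euler factor
\[
\sum_{x_1,x_2\in\{0,\pm1\}}\nu_p(x_1)\nu_p(x_2)E_{f_1,p}(x_2)E_{f_2,p}(x_1)E_{f_3,p}(x_1x_2;s)
\]
at each $p\nmid cgQ$. The sign $\leg{cg}p$ has disappeared, because we may change the signs of $x_1$ and $x_2$ together. For $\mathrm{Re}(s)\ge-1/100$ this factor equals
\[
L_p(1,\sym^2f_1)L_p(1,\sym^2f_2)L_p(1+2s,\sym^2f_3)\big(1+O(p^{-11/10})\big).
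\]
In that region the series is thus $L(1+2s,\sym^2f_3)$ times a holomorphic function that is $\ll\tau(cg)^{O(1)}$. We move to $\mathrm{Re}(s)=-1/100$ and complete the sum over $g$ in the residue. The total error is $O(C^{-1})$.

A prime $p\mid g$ contributes $-p^{-2}(1-1/p)^2=-\nu_p(0)^2$, which cancels the term $x_1=x_2=0$. So the local factors of the residue, at $p\nmid cQ$ and at $p\mid c$ respectively, are
\begin{align*}
h_p&=\sum_{(x_1,x_2)\neq(0,0)}\nu_p(x_1)\nu_p(x_2)E_{f_1,p}(x_2)E_{f_2,p}(x_1)E_{f_3,p}(x_1x_2),\\
h_p^0&=\sum_{x_1,x_2=\pm1}\nu_p(x_1)\nu_p(x_2)E_{f_3,p}(x_1x_2).
\end{align*}
Both are positive and equal to $1+O(p^{-1/2})$. Up to $O(C^{-1})$, then, $\langle M_1,M_2,S_3\rangle$ equals
\[
\widetilde F(1)^2\,\Omega_{f_1}\Omega_{f_2}\Omega_{f_3}\prod_{p\nmid Q}\frac{h_p}{\prod_iL_p(1,\sym^2f_i)}
\cdot\frac1{\varrho C}\sum_{c\in\cD}F\Big(\frac cC\Big)\prod_{p\mid c}\frac{h_p^0}{h_p}.
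\]

On the integers prime to $Q$, write $\mu^2(c)\prod_{p\mid c}h_p^0/h_p=\sum_{j\mid c}\theta(j)$. Then $\theta$ is multiplicative, with $\theta(p)\ll p^{-1/2}$, $\theta(p^2)\ll1$, and $\theta(p^k)=0$ for $k\ge3$. Hence $\sum_j|\theta(j)|j^{-3/4}$ converges. Summing over the multiples of each $j$ in $\cU$, we find
\[
\frac1{\varrho C}\sum_{c\in\cD}F\Big(\frac cC\Big)\prod_{p\mid c}\frac{h_p^0}{h_p}
=\widetilde F(1)\prod_{p\nmid Q}\Big(1-\frac1p\Big)\Big(1+\frac{h_p^0}{ph_p}\Big)+O(C^{-1/4}).
\]
Finally, splitting $\sigma_p$ according to whether $x_3=0$ gives $\sigma_p=(1-1/p)(h_p+h_p^0/p)$. The main term is therefore $\mathfrak c\,\widetilde F(1)^3$. This proves Lemma \ref{lemma:mainterm}, and with it both theorems.

\end{document}
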